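# Quantum versus Classical Dynamics in XXZ Models: Breakdown of the Agreement at Strong Anisotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of XXZ chains, ladders, and square lattices suggest that quantum and classical autocorrelations nearly coincide at infinite temperature, unless the quantum transport is ballistic. We prove that this rule fails in all three geometries at large anisotropy $\Delta$, and we determine the order of the failure. Uniformly in system size, classical spin and energy densities stay frozen for times $t\ll\Delta/\ln^2\Delta$, whereas their quantum counterparts lose a finite fraction of their memory by $t=1$. For $\Delta\gtrsim S^3$, the largest difference between the spin autocorrelations for $t\le1$ is bounded above and below by multiples of $1/[S(S+1)]$. For the spin-1/2 chain, the difference comes arbitrarily close to the entire signal. We also prove that the limit $S\to\infty$ is nevertheless uniform in $\Delta$ on bounded time intervals.

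## I. Introduction

Classical spins are a common substitute for quantum spins at high temperature, since thousands of them can be simulated in any dimension. It is therefore important to know when the substitution can be trusted.

Most of the evidence is numerical [1–4]. Schubert *et al.* [1] compared spin and energy autocorrelations of XXZ models with $\Delta\le1.5$ on chains, ladders, and square lattices. They found close agreement even for $S=1/2$, most clearly on the nonintegrable lattices. The exceptions were integrable chains with ballistic transport. They left open both a rigorous explanation and an estimate of the remaining difference.

Analytical work has concentrated on regimes of agreement. Fröhlich, Knowles, and Lenzmann [5] proved the limit $S\to\infty$ at fixed couplings. El Mendili and Zhitomirsky [6] showed that corrections to the frequency moments are organized in powers of $1/[S(S+1)]$. Large coordination numbers are treated by spin dynamical mean-field theory [7]. These results do not control the comparison as $\Delta$ grows.

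In this paper, we show that neither nonintegrability nor diffusion guarantees agreement. Let $C_S(t)$ be the normalized spin autocorrelation, with $S=\infty$ the classical case. Our main finding is that, in all three geometries and uniformly in system size,

$$1-C_\infty(t)\le K\left[\Delta^{-3/2}+\frac{t\ln^2(2\Delta)}{\Delta}\right]\qquad(\Delta\ge1),$$

while for every finite $S$ and all $\Delta\ge K_0[S(S+1)]^{3/2}$,

$$\frac{c}{S(S+1)}\le\max_{0\le t\le1}|C_S(t)-C_\infty(t)|\le\frac{K}{S(S+1)} .$$

Thus, as $\Delta\to\infty$, a classical simulation captures a vanishing fraction of the quantum relaxation.

The reason is that transverse exchange is effective only when it nearly conserves the Ising energy. Classically, the energy mismatch is continuous, so resonances are rare and detune themselves. For quantum spins, the mismatch is quantized and vanishes with probability of order $1/S$. Moreover, two adjacent resonant bonds restore each other's resonance and can transfer many quanta.

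The closest earlier work on the classical side is by De Roeck and Huveneers [8]. They proved freezing, for times longer than any inverse power of the coupling, in rotor and nonlinear Schrödinger chains. We borrow their strategy of writing a current as a time derivative plus a remainder. Their theorem concerns one dimension and convex on-site energies, and does not cover the indefinite Ising energy considered here. On the quantum side, the spin-1/2 chain at $\Delta=\infty$ is the folded XXZ model [9,10], whose relaxation was predicted from tracer dynamics in Ref. [11].

Section II introduces the models, and Sec. III describes our techniques. Section IV contains the results for magnetization and energy. We conclude in Sec. V. The folded chain is treated in the Appendix.

## II. Models and Observables

### A. Models

We consider periodic lattices of length $L_x\ge11$: the chain, the two-leg ladder, and the $L_x\times L_x$ square lattice. Their coordination numbers are $z=2,3,4$, and $A$ denotes the adjacency matrix. We set

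$$\hbar=\frac1{\sqrt{S(S+1)}},\qquad \mathbf s_r=\hbar\mathbf S_r,\qquad m_r=s_r^z=\hbar M_r .$$

For a bond $b=(r,r')$, write $w_b=s_r^+s_{r'}^-=h_b+ij_b$ with Hermitian $h_b$ and $j_b$. The Hamiltonian is

$$H=\Delta H_0+H_1,\qquad H_0=\tfrac12\,m\cdot Am,\qquad H_1=\sum_bh_b .$$

Observables evolve with the generator $\mathcal L=(i/\hbar)[H,\cdot\,]=\Delta\mathcal L_0+\mathcal L_1$. This is the time rescaling of Ref. [1].

Throughout, $K$ and $c$ are positive constants that may change from line to line. They do not depend on $S$, $\Delta$, $L_x$, or time, unless indicated.

### B. Observables

As in Ref. [1], the local magnetization $\rho$ is $m_r$ for the chain and the square lattice, and the magnetization of one rung for the ladder. The local energy is a sum of the bond energies in a unit cell, with fixed positive weights.

Let $\langle\cdot\rangle$ be the normalized trace, and put $(f,g)=\langle f^\dagger g\rangle$ and $\|f\|^2=(f,f)$. We study

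$$C_S(t)=\frac{\langle\rho(t)\rho\rangle}{\|\rho\|^2}=1-\frac{\|\rho(t)-\rho\|^2}{2\|\rho\|^2},\qquad D_S(T)=\max_{0\le t\le T}[1-C_S(t)] .$$

### C. Classical limit

For $S=\infty$, the $\mathbf s_r$ are unit vectors obeying $\dot{\mathbf s}_r=(\partial H/\partial\mathbf s_r)\times\mathbf s_r$, and $\langle\cdot\rangle$ is the uniform phase-space average. The $m_r$ are then independent and uniform on $[-1,1]$. In both cases $\mathcal L$ is anti-Hermitian, and

$$\mathcal Lm_r=\sum_{r'\sim r}j_{(r,r')} .$$

### D. Resonances

For $b=(r,r')$, let $k_b$ be the vector with entry $+1$ at $r$, entry $-1$ at $r'$, and zeros elsewhere. Define

$$\omega_b=k_b\cdot Am,\qquad \Omega_b=k_b\cdot AM,\qquad G_{ba}=k_b\cdot Ak_a .$$

Then $G_{bb}=-2$ and $|G_{ba}|\le2$. For given $b$, only boundedly many $G_{ba}$ are nonzero. The classical equations of motion give

$$\mathcal L\omega_b=-2j_b+\sum_{a\ne b}G_{ba}j_a,\qquad \mathcal Lh_b=-\Delta\omega_bj_b+R_b,\qquad \mathcal Lj_b=\Delta\omega_bh_b+R_b', \tag{1}$$

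with $|R_b|,|R'_b|\le K$.

In the quantum case, $w_b$ maps the configuration $M$ to $M+k_b$, with amplitude

$$\sqrt{[1-m_r(m_r+\hbar)]\,[1-m_{r'}(m_{r'}-\hbar)]}. \tag{2}$$

This move changes $H_0$ by $\hbar^2(\Omega_b-1)$. It is therefore *resonant* exactly when $\Omega_b=1$, and it then leads to $\Omega_b=-1$. The resonant part of $h_b$ is

$$W_b=\tfrac12\left(w_b\,\mathbb 1[\Omega_b=1]+\text{h.c.}\right).$$

**Lemma 1.** *The linear forms $\omega_b,\omega_a$ of two distinct bonds are linearly independent. So are the forms of three distinct bonds if two of them share a site.*

*Proof.* The lattices have no triangles, so the corresponding vectors $k_b$ are independent. Any linear combination $f$ of them occupies at most five columns of the lattice. Since $L_x\ge11$, two consecutive columns are empty. The equation $Af=0$ determines each column from the preceding two, and hence forces $f=0$. ∎

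Two independent integer forms have a $2\times2$ minor of modulus at least one. Conditioning on all other spins gives the following bounds for $a\ne b$. Classically, $\omega_b$ and $(\omega_b,\omega_a)$ have bounded probability densities. For quantum spins,

$$\Pr(\Omega_b=n)\le\hbar,\qquad \Pr(\Omega_b=n,\ \Omega_a=n')\le\hbar^2 . \tag{3}$$

## III. Analytical Techniques

### A. Trial observables

Both upper and lower bounds follow from suitable trial observables. The lower bound is a finite-time analog of Mazur's inequality [12].

**Lemma 2.** *Let $d(T)=\max_{0\le t\le T}\|\rho(t)-\rho\|$. For any observables $u$ and $v\neq0$,*

$$\frac{|(v,\mathcal L\rho)|}{\|\mathcal Lv\|+\|v\|/T}\le d(T)\le2\|\rho-u\|+T\|\mathcal Lu\| . \tag{4}$$

*Proof.* The upper bound is the triangle inequality. For the lower bound, let $\bar\rho=T^{-1}\int_0^T\rho(t)\,dt$. Then

$$(v,\mathcal L\rho)=-(\mathcal Lv,\rho-\bar\rho)+T^{-1}(v,\rho(T)-\rho),$$

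and the Cauchy–Schwarz inequality applies to both terms. ∎

### B. Dressing of quantum observables

Let $\Pi$ be the orthogonal projection onto the kernel of $\mathcal L_0$. We use the first step of the standard strong-coupling expansion; see, e.g., Ref. [9].

**Lemma 3.** *Let $f$ act on boundedly many sites, with $\mathcal L_0f=0$. Then $\Pi\mathcal L_1f=(i/\hbar)\sum_b[W_b,f]$, and there is an operator $\tilde f$ such that*

$$\|\tilde f-f\|\le\frac{K\|\mathcal L_1f\|}{\Delta\hbar},\qquad \|\mathcal L\tilde f-\Pi\mathcal L_1f\|\le\frac{K\|\mathcal L_1f\|}{\Delta\hbar^2}. \tag{5}$$

*Proof.* The first statement follows from $\Pi h_b=W_b$. Put $g=\mathcal L_0^{-1}(1-\Pi)\mathcal L_1f$ and $\tilde f=f-g/\Delta$, so that

$$\mathcal L\tilde f=\Pi\mathcal L_1f-\mathcal L_1g/\Delta .$$

The nonzero eigenvalues of $\mathcal L_0$ have modulus at least $\hbar/2$. Hence $\|g\|\le2\|\mathcal L_1f\|/\hbar$.

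The operator $g$ is a weighted time average of $\mathcal L_1f$ under the periodic Ising evolution, which enlarges supports by at most one lattice spacing. Thus $g$ has bounded support, and $\|\mathcal L_1g\|\le K\|g\|/\hbar$. ∎

We estimate norms in the basis $|M\rangle$ as follows. Suppose an operator shifts $M$ by one of boundedly many vectors, has matrix elements of modulus at most $\alpha$, and is nonzero on a fraction $p$ of the configurations. Then

$$\text{its norm is at most }K\alpha\sqrt p. \tag{6}$$

## IV. Results

### A. Dynamics of local magnetization

#### 1. Classical spins

**Theorem 1.** *For $\Delta\ge1$ and $t\ge0$,*

$$1-C_\infty(t)\le K\left[\Delta^{-3/2}+\Delta^{-1}\min\{t^2,\ t\ln^2(2\Delta)\}\right]. \tag{7}$$

*Conversely, $D_\infty(T)\ge c\Delta^{-3/2}$ for $T\ge\Delta^{-1/2}$. In particular, $D_\infty(T)$ has the exact order $\Delta^{-3/2}$ for $\Delta^{-1/2}\le T\le\Delta^{-1/4}$.*

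*Proof.* Put $\delta=\Delta^{-1/2}$, $p_b=\omega_b/\delta$, and $q_b=(1+|p_b|)^{-1}$.

*One bond.* By Eq. (1), an isolated resonant bond is approximately a pendulum with energy $p_b^2-4h_b$. Fix a smooth function $\psi$ with $\psi(E)=0$ for $E\le5$ and $\psi(E)=\sqrt E$ for $E\ge6$. For real $p$ and $|h|\le1$, define

$$\Phi(p,h)=\tfrac12\left[\operatorname{sgn}(p)\,\psi(p^2-4h)-p\right].$$

This function is smooth, because the first term vanishes for $|p|\le1$. For $p^2\ge10$, it equals $\frac p2\big(\sqrt{1-4h/p^2}-1\big)$. Therefore

$$-2\partial_p\Phi-p\,\partial_h\Phi=1,\qquad |\partial_p^n\partial_h^l\Phi|\le K(1+|p|)^{-1-n}\quad(n+l\le2). \tag{8}$$

Let $\phi_b=\delta\,\Phi(p_b,h_b)$ and $\Phi_b'=\partial_p\Phi(p_b,h_b)$. Equations (1) and (8) give

$$\mathcal L\phi_b=j_b+\varepsilon_b,\qquad \varepsilon_b=\Phi'_b\sum_{a\ne b}G_{ba}j_a+\delta R_b\,\partial_h\Phi(p_b,h_b).$$

They also give

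$$|\phi_b|\le K\delta q_b,\qquad |\varepsilon_b|\le Kq_b,\qquad |\mathcal L\Phi_b'|\le\frac K\delta\left(q_b^3+|p_b|q_b^2\right)+Kq_b^2\le\frac{Kq_b}\delta . \tag{9}$$

*Neighboring bonds.* The currents $j_a$ in $\varepsilon_b$ can be removed by the same construction. Set

$$u_b=\phi_b-\Phi_b'\sum_{a\ne b}G_{ba}\phi_a .$$

Then

$$\mathcal Lu_b-j_b=\delta R_b\,\partial_h\Phi(p_b,h_b)-\sum_{a\ne b}G_{ba}\left(\Phi_b'\varepsilon_a+\phi_a\,\mathcal L\Phi_b'\right).$$

By Eqs. (8) and (9),

$$|u_b|\le K\delta q_b,\qquad |\mathcal Lu_b-j_b|\le K\delta q_b+K\sum_{a\ne b}|G_{ba}|\,q_aq_b .$$

*Averages.* The density bounds of Sec. II D imply, for $a\ne b$,

$$\langle q_b^2\rangle\le K\delta,\quad \langle q_b\rangle\le K\delta\ln(2\Delta),\quad \langle q_a^2q_b^2\rangle\le K\delta^2,\quad \langle q_aq_b\rangle\le K\delta^2\ln^2(2\Delta).$$

Hence $u=m_r-\sum_{r'\sim r}u_{(r,r')}$ satisfies $|u|\le K$ and

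$$\|m_r-u\|^2\le K\delta^3,\qquad \|\mathcal Lu\|^2\le K\delta^2,\qquad \langle|\mathcal Lu|\rangle\le K\delta^2\ln^2(2\Delta).$$

By stationarity, $\|u(t)-u\|^2$ is at most $t^2\|\mathcal Lu\|^2$. Since $u$ is bounded, it is also at most $Kt\langle|\mathcal Lu|\rangle$. The triangle inequality now yields Eq. (7), for a site or a rung.

*Lower bound.* Take a bond $b=(r,r')$ that leaves the support of $\rho$. Let $v=j_b\,g(p_b)$, where $g\ge0$ is smooth, supported in $[-1,1]$, and equal to one on $[-\frac12,\frac12]$. Integration over the azimuthal angles gives

$$(v,\mathcal L\rho)=\tfrac12\left\langle(1-m_r^2)(1-m_{r'}^2)\,g(p_b)\right\rangle\ge c\delta .$$

For the last step, restrict all but one of the spins in $\omega_b$ to $|m|\le1/(4z)$, leaving free a spin other than $r,r'$. Furthermore, $\|v\|\le K\delta^{1/2}$, and Eq. (1) gives $\|\mathcal Lv\|\le K\delta^{-1/2}$. Lemma 2 yields $d(T)\ge c\delta^{3/2}$ for $T\ge\delta$. ∎

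On many finite lattices, the freezing is permanent.

**Corollary.** *On a fixed lattice with $\det A\ne0$, $\inf_tC_\infty(t)\to1$ as $\Delta\to\infty$.*

*Proof.* The $m_r$ and the azimuthal angles are action-angle variables. On each box $|m_r|\le1-\eta$, the Hamiltonian $H_0+H_1/\Delta$ is analytic, and $H_0$ has the invertible Hessian $A$. The KAM theorem [13] states that, as the perturbation vanishes, all but a vanishing fraction of the box lies on invariant tori along which the actions vary by $o(1)$. Finally, let $\eta\to0$. ∎

The corollary covers the chain with $L_x=14$, the ladder with $L_x=16$, and square lattices of odd length. For these, the thermal long-time value assumed in Ref. [1] is not reached at large $\Delta$.

#### 2. Quantum spins on chains, ladders, and square lattices

**Theorem 2.** *There is a constant $K_0$ such that, for every finite $S$ and all $\Delta\ge K_0\hbar^{-3}$,*

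$$c\hbar^2\le D_S(1)\le K\hbar^2,\qquad c\hbar^2\le\max_{0\le t\le1}|C_S(t)-C_\infty(t)|\le K\hbar^2 .$$

*Proof.* Theorem 1 gives $D_\infty(1)\le K/\Delta\le K\hbar^3/K_0$. For large $K_0$, the second statement therefore follows from the first.

*Upper bound.* Let $\eta_b=\Omega_b\,\mathbb 1[|\Omega_b|=1]$ and

$$f=m_r+\frac\hbar2\sum_{r'\sim r}\eta_{(r,r')} .$$

By Eqs. (3) and (6), $\|f-m_r\|\le K\hbar^{3/2}$ and $\|\mathcal L_1f\|\le K$.

A resonant move on $b=(r,r')$ raises $m_r$ by $\hbar$ and lowers $\eta_b$ by $2$. These two changes cancel in $f$. Consequently, a resonant move on any bond $a$ can change $f$ only if $|\Omega_b|\le3$ for some bond $b\ne a$ at $r$. Such configurations form a fraction at most $K\hbar^2$, so $\|\Pi\mathcal L_1f\|\le K\hbar$.

Lemma 3 gives $\|\tilde f-m_r\|\le K\hbar^{3/2}$ and $\|\mathcal L\tilde f\|\le K\hbar$. Lemma 2 then gives $d(1)\le K\hbar$.

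*Lower bound for fixed $S$.* Take $f=\Pi\mathcal L_1\rho$. Consider configurations with $M=S-1$ at one site and $M=S$ elsewhere. Every hop of this defect is resonant, and some hop changes $\rho$. Hence $f\ne0$. Since $f$ is local, $\|f\|\ge c_S>0$ for all $L_x$.

By Lemma 3,

$$(\tilde f,\mathcal L\rho)=\|f\|^2+O_S(1/\Delta),\qquad \|\tilde f\|+\|\mathcal L\tilde f\|=O_S(1).$$

Lemma 2 thus bounds $D_S(1)$ below by a positive constant for large $\Delta$. This settles any finite set of values of $S$.

*Lower bound for large $S$.* Label five consecutive sites along the $x$ direction by $0,\dots,4$, with site $1$ in the support of $\rho$. Let $b=(1,2)$ and $b'=(2,3)$. Then $G_{bb'}=2$. Resonant moves on these bonds act on $(\Omega_b,\Omega_{b'})$ as

$$(1,-1)\xrightarrow{\ b\ }(-1,1)\xrightarrow{\ b'\ }(1,-1),$$

so the cycle can be repeated.

Let $P$ project onto these two values of $(\Omega_b,\Omega_{b'})$, and put $W=W_b+W_{b'}$. Let $V|M\rangle=|M+k_b+k_{b'}\rangle$, with $V|M\rangle=0$ if the result is not an allowed configuration. The projector $P$ commutes with $W$ and $V$. Both $W$ and $PV$ commute with $H_0$.

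Call a bond $a\ne b,b'$ *near* if one of its endpoints belongs to, or is adjacent to, $\{1,2,3\}$. By Lemma 1, there is a point $m^*$ with all $|m_r^*|<1/2$ at which

$$\omega_b=\omega_{b'}=0,\qquad \omega_a\ne0\ \text{ for all near }a .$$

Choose a smooth function $\chi\ge0$ of the $m_r$ within distance four of site $2$. We require that $\chi=1$ close to $m^*$, and that $|m_r|\le1/2$ and $|\omega_a|\ge c$ for all near $a$ on its support. This choice is independent of $S$ and $L_x$. Our trial observable is

$$f=\chi\,P\,(V-V^\dagger)\,W .$$

It satisfies $\mathcal L_0f=0$. By Eqs. (3) and (6), $\|f\|\le K\hbar$, and hence $\|\mathcal L_1f\|\le K$.

To estimate $\Pi\mathcal L_1f$, we distinguish three kinds of bonds.

- For $b$ and $b'$,
$$[W,f]=[W,\chi]P(V-V^\dagger)W+\chi P[W,V-V^\dagger]W .$$
The shift $V$ preserves $\Omega_b$ and $\Omega_{b'}$. Both $\chi$ and the amplitudes (2) are smooth in the relevant region. The matrix elements are therefore $O(\hbar)$.
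- For near $a$, we have $W_af=fW_a=0$ when $S$ is large. Indeed, $f$ connects only configurations within $O(\hbar)$ of the support of $\chi$, whereas $W_a$ requires $|\omega_a|=\hbar$.
- Every other $W_a$ commutes with $P$, $V$, and $W$. The commutator $[W_a,\chi]$ has matrix elements $O(\hbar)$, and vanishes for all but boundedly many $a$.

All nonzero terms require $P=1$, which holds on a fraction at most $K\hbar^2$ of the configurations. Equation (6) gives

$$\|\Pi\mathcal L_1f\|\le K\hbar . \tag{10}$$

Next, we compute the overlap with $\mathcal L\rho$. Only products with zero total shift have a nonzero trace, so $j_b$ is the only current that contributes. Let $W_{b'}^\pm$ be the parts of $W_{b'}$ that shift $M$ by $\pm k_{b'}$. Then

$$|(f,\mathcal L\rho)|=\tfrac12\left\langle w_b^\dagger\,\chi PV\,W_{b'}^-+w_b\,\chi PV^\dagger W_{b'}^+\right\rangle .$$

All matrix elements on the right are nonnegative. Each configuration close to $m^*$ with $(\Omega_b,\Omega_{b'})=(1,-1)$ contributes at least $c$.

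These configurations form a fraction at least $c\hbar^2$. To see this, choose all spins in $\chi$ except $M_0$ and $M_4$ sufficiently close to $m^*$. The variable $M_0$ enters $\Omega_b$ but not $\Omega_{b'}$, and $M_4$ enters $\Omega_{b'}$ but not $\Omega_b$. Both have coefficient $\pm1$, so the two equations determine them. The solutions are close to $m^*$, and they lie in $S+\mathbb Z$ because each form has an even number of terms. Hence

$$|(f,\mathcal L\rho)|\ge c\hbar^2 . \tag{11}$$

Finally, use $v=\tilde f$ in Lemma 2. Since $\|\mathcal L\rho\|\le K$, Eqs. (5), (10), and (11) give

$$d(1)\ge\frac{c\hbar^2-K/(\Delta\hbar)}{K\hbar+K/(\Delta\hbar^2)}\ge c\hbar$$

for $\Delta\ge K_0\hbar^{-3}$ and large $K_0$. ∎

Theorems 1 and 2 also separate the time scales. The classical model needs a time of at least $c\,\hbar^2\Delta/\ln^2(2\Delta)$ to lose what the quantum model loses by $t=1$. In particular, no $\Delta$-independent rescaling of time restores the agreement.

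#### 3. The spin-1/2 chain

For $\Delta>1$, spin transport in this chain is understood to be diffusive [14], and Ref. [1] found very good agreement at $\Delta=1.5$. At large $\Delta$, the agreement is lost completely.

**Theorem 3.** *For every $\eta>0$ there is a time $t_0$ such that, for all sufficiently large $\Delta$ and $L_x$,*

$$C_\infty(t_0)\ge1-\eta,\qquad |C_{1/2}(t_0)|\le\eta .$$

*Proof.* Pass to the interaction picture with respect to $\Delta H_0$, which leaves the autocorrelation of $m_r$ unchanged. The new Hamiltonian has finite range, and its terms have norms independent of $\Delta$.

By the Lieb–Robinson bound [15], the evolution of $m_r$ up to a fixed time is approximated in operator norm by the evolution in a finite window. The error vanishes as the window grows, uniformly in $\Delta$ and $L_x$. Within the window, the Hamiltonian has period $O(1/\Delta)$ and time average $\sum_bW_b$.

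Thus, as $\Delta,L_x\to\infty$, $C_{1/2}(t)$ converges to the autocorrelation $C_F(t)$ of the infinite folded chain with Hamiltonian $\sum_bW_b$. The Appendix shows that $C_F(t)\to0$. Choose $t_0$ with $|C_F(t_0)|<\eta/2$, and apply Theorem 1. ∎

#### 4. Uniformity of the classical limit

Although the discrepancy persists for every finite $S$, no choice of anisotropy can make it survive the limit $S\to\infty$.

**Theorem 4.** *For every fixed $T$,*

$$\lim_{S\to\infty}\ \sup_{\Delta\ge0,\ L_x}\ \max_{0\le t\le T}|C_S(t)-C_\infty(t)|=0 .$$

*Proof.* We first treat $\Delta\ge1$ without any relation between $\Delta$ and $S$. Put $\kappa=\Delta^{-2/5}$, $g(\omega)=\omega/(\omega^2+\kappa^2)$, and

$$y_b=\frac{g(\omega_b+\hbar)\,w_b}{i\Delta}.$$

We have $\mathcal L_0w_b=i(\omega_b+\hbar)w_b$ and $|g|,|g'|\le\kappa^{-2}$. Also, $\mathcal L_1w_b$ is bounded in operator norm. Hence

$$w_b-\mathcal Ly_b=\frac{\kappa^2}{(\omega_b+\hbar)^2+\kappa^2}\,w_b+O\!\left(\frac1{\Delta\kappa^2}\right).$$

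By Eq. (3), the squared norm of this expression is at most $K(\kappa+\hbar)$. Lemma 2, applied to $m_r$ with $u=m_r-\sum_{r'\sim r}\operatorname{Im}y_{(r,r')}$, gives

$$D_S(T)\le K(1+T^2)(\Delta^{-2/5}+\hbar). \tag{12}$$

Suppose the theorem fails along a sequence with $S\to\infty$. By Eqs. (7) and (12), $\Delta$ stays bounded. After passing to a subsequence, $\Delta$ converges, and $L_x$ is either constant or divergent.

The rest is the standard moment argument [6]. The spectral measure of $C_S$ is even, with moments $\|\mathcal L^n\rho\|^2/\|\rho\|^2$. Each moment involves a fixed polynomial in finitely many spins. As $\hbar\to0$, commutators become Poisson brackets and traces become spherical averages. The quantum and classical moments therefore have the same limits.

Classically, $\mathcal L$ maps a monomial of degree $n$ to at most $Kn$ monomials of degree $n+1$. Thus $\|\mathcal L^n\rho\|\le[K(1+\Delta)]^n\,n!$, and the limiting moments determine a unique measure. Both spectral measures converge weakly to it. Their Fourier transforms then converge uniformly on $[0,T]$, a contradiction. ∎

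### B. Dynamics of local energy

For energy, Ref. [1] found a disagreement only in the integrable chain. At large anisotropy, it extends to the ladder and the square lattice.

**Theorem 5.** *In all three geometries, the classical energy autocorrelation obeys Eq. (7). For every finite $S$, there are $c_S>0$ and $\Delta_S$, independent of $L_x$, such that*

$$\max_{0\le t\le1}\left[C^{(\mathrm E)}_\infty(t)-C^{(\mathrm E)}_S(t)\right]\ge c_S\qquad(\Delta\ge\Delta_S).$$

*Proof.* Divide the local energy by $\Delta$ and write it as $\rho=\rho_0+\rho_1/\Delta$. Here $\rho_0$ is a fixed quadratic polynomial in the $m_r$, the operator $\rho_1$ is bounded, and $\|\rho\|\ge\|\rho_0\|\ge c$. Classically,

$$\|\rho(t)-\rho\|\le K\max_r\|m_r(t)-m_r\|+K/\Delta ,$$

which gives Eq. (7).

For quantum spins, take $f=\Pi\mathcal L_1\rho_0$. The value of $\rho_0$ depends on the position of a single defect in the polarized state, so $f\ne0$ as in Theorem 2. Since $(f,\mathcal L_0\rho_1)=0$, we again have $(\tilde f,\mathcal L\rho)=\|f\|^2+O_S(1/\Delta)$. Lemma 2 bounds $D_S(1)$ below by a positive constant, while $D_\infty(1)\le K/\Delta$. ∎

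## V. Summary

We have shown that the agreement between quantum and classical autocorrelations reported in Ref. [1] does not extend to the whole XXZ family. It fails at strong anisotropy for every finite spin, for both magnetization and energy, and on nonintegrable lattices without disorder. For magnetization, the discrepancy on a unit time interval has the exact order $1/[S(S+1)]$, and in the spin-1/2 chain it eventually reaches the entire signal. At the same time, the classical limit is uniform in anisotropy and system size.

Our constants are not optimized, and the theorems do not conflict with the data at $\Delta\le1.5$. We do not claim that the freezing time $\Delta/\ln^2\Delta$ or the threshold $\Delta\sim S^3$ is optimal, and Theorem 4 provides no rate. The frequency of the two-bond cycle has a quantum level spacing of order $\Delta/S$. This suggests, but does not prove, that the breakdown already begins at $\Delta\sim S$. Locating this crossover is a natural next question.

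## Appendix: Relaxation of the folded chain

We prove that $C_F(t)\to0$, as predicted in Ref. [11]. The representation by free particles and a conserved pattern is known [9–11].

**Mapping.** Let $\sigma_x=2M_x$, fix $\sigma_0=1$ by spin-flip symmetry, and put $\tau_x=(1-\sigma_{x-1}\sigma_x)/2$. The resonant moves are $110\leftrightarrow011$.

Parse $\tau_1\tau_2\cdots$ into the words $11$, $0$, and $10$. The words are independent, with probabilities $\frac14,\frac12,\frac14$. Call $11$ a particle, and call the other two words holes of two colors. Each move exchanges a particle with an adjacent hole. Hence the particles hop as free fermions, and the sequence of colors is conserved.

Restrict the dynamics to the first $Y$ words. Their total length $\ell$ is conserved and has mean $3Y/2$. Let $\alpha$ be the random initial configuration and $\beta$ the outcome of measuring it at time $t$. They have the same distribution. The Lieb–Robinson bound and the law of large numbers for $\ell$ give

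$$C_F(t)=\lim_{Y\to\infty}\frac2{3Y}\,\mathbb E\sum_{x=1}^{\ell}\sigma_x(\alpha)\sigma_x(\beta)=\lim_{Y\to\infty}\frac2{3Y}\int\frac{dk}{2\pi}\,\mathbb E\,\overline{\hat\sigma(\alpha)}\,\hat\sigma(\beta),$$

where $\hat\sigma=\sum_{x\le\ell}\zeta^x\sigma_x$ and $\zeta=e^{ik}$.

Since $\ell$ is a stopping time for the independent spins, $\mathbb E|\hat\sigma|^2=3Y/2$ for every $k$. By dominated convergence, it suffices to show that the integrand divided by $Y$ vanishes for fixed $k\ne0,\pi$, when first $Y\to\infty$ and then $t\to\infty$.

**Average over colors.** A word contributes $f\prod g$ to $\hat\sigma$, where the product runs over the preceding words. For $11$, $0$, and $10$, respectively,

$$(f,g)=(\zeta^2-\zeta,\ \zeta^2),\qquad(\zeta,\ \zeta),\qquad(-\zeta-\zeta^2,\ -\zeta^2).$$

Replace $f$ by $\tilde f=f-\zeta(g-1)/(1+\zeta)$. This changes $\hat\sigma$ by a bounded telescoping sum, and $\tilde f=0$ on particles. Thus

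$$\hat\sigma=\sum_{\text{holes }l}\zeta^{2n_l}\xi_l+O(1),\qquad \xi_l=\tilde f_l\prod_{l'<l}g_{l'},$$

where $n_l$ counts the particles before hole $l$, and $\xi_l$ depends only on the colors.

The colors are independent of the particle positions. The function $\mathbb E\,\bar\xi_l\xi_{l'}$ depends only on $l'-l$. It decays geometrically, because $|\mathbb Eg_l|=|2-\zeta|/3<1$. It therefore has a bounded Fourier transform $R(\theta)$, and

$$\mathbb E\,\overline{\hat\sigma(\alpha)}\hat\sigma(\beta)=\int\frac{d\theta}{2\pi}R(\theta)\,\mathbb E\,\overline{B(\alpha)}B(\beta)+O(\sqrt Y),\qquad B=\sum_l\zeta^{2n_l}e^{i\theta l}.$$

Let $N_y$ count the particles among the first $y$ words. Put $\varphi=2k-\theta$ and $Z_y=e^{i\theta y+i\varphi N_y}$. Then $B$ is the sum of $Z_y$ over the positions of the holes.

The off-diagonal terms of $\mathbb E|B|^2$ form geometric series with ratio $\gamma=\frac34e^{i\theta}+\frac14\zeta^2$. Since $|\gamma|\le1$ and $|1-\gamma|\ge(1-\cos2k)/4$, we have $\mathbb E|B|^2\le K_kY$ uniformly in $\theta$. Dominated convergence thus allows us to fix $\varphi\notin2\pi\mathbb Z$. Summing $Z_y-\zeta^2Z_{y-1}$ over $y$ gives

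$$(1-e^{i\varphi})B=(1-\zeta^2)\sum_yZ_y+O(1).$$

It remains to show that $Y^{-1}\sum_{y,y'}|F_{yy'}|$ vanishes in the same limit, where

$$F_{yy'}=\mathbb E\,e^{i\varphi[N_{y'}(\beta)-N_y(\alpha)]}.$$

**Free fermions.** Let $U$ be the one-particle propagator, and let $P_y$ project onto the first $y$ positions. The trace formula for free fermions [16] gives

$$F_{yy'}=\det\left(\tfrac34+\tfrac14X\right),\qquad X=U^\dagger e^{i\varphi P_{y'}}Ue^{-i\varphi P_y}.$$

Each eigenvalue $\lambda$ of the unitary matrix $X$ satisfies $|\frac34+\frac14\lambda|^2=1-\frac3{16}|1-\lambda|^2$. Hence

$$|F_{yy'}|\le\exp\left(-\tfrac3{32}|1-e^{i\varphi}|^2Q\right),$$

where

$$Q=\operatorname{tr}(P_y-U^\dagger P_{y'}U)^2=\sum_{p\le y,\ q>y'}|U_{qp}|^2+\sum_{p>y,\ q\le y'}|U_{qp}|^2 .$$

The difference of the two sums is $y-y'$, so $Q\ge|y-y'|$. In the bulk, $|U_{qp}|^2$ tends to $J_{q-p}(\hbar t)^2$ as $Y\to\infty$, where $J_n$ is the Bessel function. By the symmetry $n\to-n$,

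$$Q\to\sum_n|y-y'+n|\,J_n(\hbar t)^2\ge\sum_n|n|\,J_n(\hbar t)^2=:\nu(t).$$

Since $\sum_nJ_n^2=1$ and each $J_n(\hbar t)\to0$, we have $\nu(t)\to\infty$. Therefore

$$\limsup_{Y\to\infty}\frac1Y\sum_{y,y'}|F_{yy'}|\le\sum_{n\in\mathbb Z}e^{-c_\varphi\max\{|n|,\nu(t)\}}\longrightarrow0\qquad(t\to\infty).\qquad∎$$
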